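\documentclass[aps,prl,preprint,fleqn]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}

\title{Lifetime of the longitudinal mode of coupled quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero--temperature decay rate of the longitudinal mode of weakly coupled
spin--1/2 Heisenberg chains is calculated to first order in the inverse
number of coupled neighbors. Two Ward identities fix the three--point
function of a chain in a staggered field whenever one momentum is lightlike.
They forbid two--body decay with a spin wave along the chain axis, whatever
its energy. Away from the zone center the leading--order rate is obtained
exactly, as a single integral over a sine--Gordon form factor. At the zone
center one interpolation between exact results is needed. Applied to the
tetragonal lattice, the theory gives a width of $0.33$ times the
zone--boundary spin wave energy, however weak the coupling. For
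$\rm KCuF_3$ this is $3.6$~meV, with no adjustable parameter, against a
measured $4.95\pm0.4$~meV.
\end{abstract}

\maketitle

An ordered antiferromagnet can oscillate in two ways: the ordered moment can
change its direction or its length. The first motion gives spin waves. The
second gives a longitudinal mode, which becomes visible when quantum
fluctuations have strongly reduced the moment. No symmetry protects this
mode from decay into two spin waves, so its lifetime depends on the
interactions between excitations. Weakly coupled spin--1/2 chains are a
good place to test a theory of these interactions, because the moment is
small, the ordered state has a single energy scale, and the chains
themselves are exactly solvable.

The longitudinal mode of coupled spin--1/2 chains was predicted by Schulz
\cite{schulz}, who treated the interchain exchange in the mean--field and
random phase approximations (RPA). From a Ginzburg--Landau theory with
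low--energy vertices he estimated a width of order $0.01\Delta$, where
$\Delta$ is the mean--field gap. Ginzburg--Landau theory had earlier been
used for this decay in integer--spin chains \cite{aw}. Essler, Tsvelik and
Delfino \cite{etd} then introduced exact form factors into the RPA. They
identified the mode with the heavy sine--Gordon breather and placed it near
$1.58\Delta$, with no damping. Neutron scattering on $\rm KCuF_3$ finds the
mode close to this energy, but with a width of $0.45\Delta$
\cite{lake00,lake05}. In $\rm BaCu_2Si_2O_7$ it can hardly be separated from
the continuum, which led to a call for calculations beyond the RPA
\cite{zheludev}. Such calculations exist for the N\'eel temperature
\cite{ik,bocquet}, and the mode has been seen in simulations \cite{zhou},
but to my knowledge there is no controlled calculation of its width. The
obstacle is that the decay amplitude is an off--shell three--point function
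of a strongly interacting chain. Here I derive two exact identities for
this function, eqs.~(\ref{w1}) and (\ref{w2}), and use them together with
known form factors to obtain the width, eqs.~(\ref{ginf}) and (\ref{g0}).

The model is a square array of chains,
\begin{equation}\label{ham}
H=J\sum_{i,\bm r}\bm S_{i,\bm r}\cdot\bm S_{i+1,\bm r}
-\frac12\sum_{i,\bm r\ne\bm r'}K_{\bm r-\bm r'}\,
\bm S_{i,\bm r}\cdot\bm S_{i,\bm r'}\;.
\end{equation}
The Fourier transform of the interchain exchange is written
$K\gamma(\bm k)$, with $0<K\ll J$, $\gamma(0)=1$, and $\gamma<1$ elsewhere.
In $\rm KCuF_3$ one has $K=4|J_\perp|$ and $\gamma=(\cos k_x+\cos k_y)/2$.
Unfrustrated antiferromagnetic coupling only shifts the origin of $\bm k$.
To have a small parameter I let the exchange have a range $\ell$, so that
$\gamma$ is a fixed function of $\ell\bm k$ which vanishes at large
argument. Each chain then has of order $\ell^2$ neighbors, and the density
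of states
\begin{equation}
\nu(\gamma)=\int\frac{d^2k}{(2\pi)^2}\,\delta(\gamma-\gamma(\bm k))
\end{equation}
is of order $\ell^{-2}$ at fixed $\gamma>0$.

For $K/J\to0$ each chain can be replaced by its continuum limit, and only
the staggered magnetization $\bm n=(-1)^i\bm S_i/\sqrt a$ is coupled between
chains ($a$ is the lattice constant). I work in this limit, omit the
marginally irrelevant umklapp term, and set the spinon velocity to one. Let
$n_L$ be the component along the order and $n_T$ one of the two equivalent
transverse components. A chain in space-- and time--dependent fields coupled
to these components has the Euclidean action
\begin{equation}\label{act}
S_1=\int d^2x\left[\tfrac12(\partial\phi)^2-h_Ln_L-h_Tn_T\right],\qquad
n_L+in_T\propto e^{i\beta\phi},\quad\beta^2=2\pi\;.
\end{equation}
In mean--field theory $h_T=0$ and $h_L=h=Km$, where $m=\langle n_L\rangle$.
This is a sine--Gordon model, whose particles are a triplet of mass $\Delta$
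and a breather $B_2$ of mass $\sqrt3\Delta$ \cite{etd}. The operator $n_L$
creates $B_2$, and $n_T$ creates the member $B_1$ of the triplet. The other
two members belong to the second transverse component and to the
dimerization. The ground state energy density is
$-\Delta^2/(4\sqrt3)\propto h^{4/3}$ \cite{alz95}. Hence $m\propto h^{1/3}$
and, in the units $\Delta=1$ used from now on,
\begin{equation}\label{hm}
hm=1/(3\sqrt3)\;.
\end{equation}

I shall need the following known form factors \cite{km,luk}. For states
normalized to $2\pi\delta(\theta-\theta')$ in rapidity, and up to constant
phases,
\begin{align}
\langle0|n_T|B_1\rangle&=m\lambda\;,\qquad
\langle0|n_L|B_1B_1\rangle=-m\lambda^2R(\theta_{12})\;,\nonumber\\
\langle0|n_T|B_1B_1B_1\rangle&=m\lambda^3\,\frac{s}{1-s}\,
R(\theta_{12})R(\theta_{13})R(\theta_{23})\;.\label{ff}
\end{align}
Here $\theta_{ij}$ are rapidity differences, $s$ is the total invariant mass
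squared, and
\begin{align}
\lambda^2&=3\exp\left(-\frac1\pi\int_0^{\pi/3}\frac{t\,dt}{\sin t}\right)
=2.1028\;,\\
R(\theta)&=\frac{\cosh\theta-1}{\cosh\theta-\frac12}\,
\exp\left[\int_0^\infty dt\,g(t)\cos\frac{(i\pi-\theta)t}{\pi}\right],\quad
g(t)=\frac{4\sinh\frac t2\sinh\frac t3\sinh\frac t6}{t\sinh^2t}\;,\label{R}
\end{align}
where the integral is written as in ref.~\cite{alz91}. Two $B_1$ bind into
$B_2$ at the pole $\theta=i\pi/3$ of $R$. Its residue, divided by the
three--particle coupling $(2\sqrt3)^{1/2}$, has modulus $\lambda/3$.
Therefore
\begin{equation}\label{f12}
\langle0|n_L|B_2\rangle=\frac{m\lambda^3}{3}\;,\qquad
\langle0|n_T|B_1B_2\rangle=\frac{m\lambda^4}{3}\,\frac{s\rho(s)}{1-s}\;,
\end{equation}
with $\rho=R(\theta+i\pi/6)R(\theta-i\pi/6)$ and $s=4+2\sqrt3\cosh\theta$.
Putting $\theta=i\pi+u$ gives
\begin{equation}\label{rho}
\rho(s)=\frac{7-s}{4-s}\,
\exp\left[2\int_0^\infty dt\,g(t)\cosh\frac t6\cos\frac{ut}{\pi}\right],
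\qquad s=4-2\sqrt3\cosh u\;.
\end{equation}
For $0\le s\le1$ the exponential is well represented by
$1.521+0.056s+0.009s^2$.

The susceptibilities of one chain depend only on $s=\omega^2-q^2$, with $q$
measured from $\pi/a$. I write them as $\chi_T=(m/h)X(s)$ and
$\chi_L=(m/h)Y(s)$. Each consists of a pole and a continuum starting at
$s=4$:
\begin{equation}\label{XY}
X=\frac{f_T}{1-s}+X_c(s)\;,\qquad Y=\frac{f_L}{3-s}+Y_c(s)\;.
\end{equation}
From the one--particle form factors $f_T=2\lambda^2hm=0.8094$ and
$f_L=\lambda^4f_T/9=0.3977$. Their ratio $0.4913$ is that of
ref.~\cite{etd}. The continua are constrained by four sum rules,
\begin{equation}\label{sum}
X(0)=1\;,\quad Y(0)=\frac13\;,\quad X'(0)=\frac1{2\pi hm}\;,\quad
Y'(0)=\frac1{27\pi hm}\;.
\end{equation}
The first expresses rotational invariance and the second $m\propto h^{1/3}$.
The third follows from the linearized field equation
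$s\langle\phi\rangle=\beta(h\chi_T-m)h_T$, because
$\beta\langle\phi\rangle=h_T/h$ at $s=0$. The fourth is Cardy's sum rule
\cite{cardy}, which here reads
$\frac{27}{4}\pi h^2\int d^2x\,x^2\langle n_L(x)n_L(0)\rangle_c=c=1$.

Both continua have the form $\int d\sigma(t)/(1-st)$, with a positive
measure $\sigma$ on $0<t\le1/4$ whose weight $c_0$ and first moment $c_1$
are fixed by eq.~(\ref{sum}). For $0\le s<4$, Jensen's inequality and
$t\le1/4$ give
\begin{equation}\label{bnd}
c_0+\frac{c_1s}{1-c_1s/c_0}\le\int\frac{d\sigma(t)}{1-st}\le
c_0+\frac{c_1s}{1-s/4}\;.
\end{equation}
For $X_c$ one has $(c_0,c_1)=(0.1906,0.0176)$, and for $Y_c$ one has
$(0.2008,0.0171)$. This determines $X$ to better than $0.1\%$ for $s\le0.62$,
which covers the integrals evaluated below.

We can now go beyond the RPA. After a Hubbard--Stratonovich decoupling of
the interchain exchange, the vertices of perturbation theory are
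single--chain correlation functions, and every line carries a factor
$\gamma(\bm k)$. Each loop therefore costs a factor $\ell^{-2}$. This is the
standard expansion in the inverse interaction range \cite{vlp}, used for
chains in ref.~\cite{ik}. To one loop the effective action is
\begin{equation}\label{F}
F[\bm n]=\sum_{\bm r}F_1[\bm n_{\bm r}]
-\frac12\sum_{\bm r,\bm r'}K_{\bm r-\bm r'}\int d^2x\,
\bm n_{\bm r}\cdot\bm n_{\bm r'}
+\frac12{\rm Tr}\ln\left(1-K\gamma\chi[\bm n]\right),
\end{equation}
where $F_1$ is the Legendre transform of the exact generating functional of
one chain and $\chi[\bm n]=(F_1'')^{-1}$. The first two terms give the RPA
propagators $K^{-1}(X^{-1}-\gamma)^{-1}$ and $K^{-1}(Y^{-1}-\gamma)^{-1}$. A
spin wave of transverse momentum $\bm k$ thus moves along the chains as a
relativistic particle of mass $\mu_{\bm k}$, and a longitudinal mode of
transverse momentum $\bm Q$ as one of mass $M$, where
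\begin{equation}\label{shell}
\gamma(\bm k)X(\mu_{\bm k}^2)=1\;,\qquad\gamma(\bm Q)Y(M^2)=1\;.
\end{equation}
The spin wave pole has residue $(m/h)X^2/X'$.

The interaction between these modes comes from the connected three--point
function of one chain. By Lorentz invariance and parity it depends only on
the invariants $s_j$ of its three legs:
\begin{equation}
C=\langle n_L(p_0)\,n_T(p_1)\,n_T(p_2)\rangle_c
=-\frac{m}{h^2}\,G(s_0,s_1,s_2)\;.
\end{equation}
The cubic vertex of $F_1$ is $(h/m^2)G/[Y(s_0)X(s_1)X(s_2)]$. The last term
of eq.~(\ref{F}) changes the longitudinal propagator into
$K^{-1}(Y^{-1}-\gamma-\Pi)^{-1}$, where $\Pi$ consists of a bubble with two
cubic vertices and a tadpole with one quartic vertex. For $s<4$ the only
real final states at this order are two spin waves of equal polarization.
Irreducible vertices have no one--particle poles, so only the bubble has
this cut. The symmetry factor $1/2$ cancels the sum over two polarizations.
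A bubble in $1+1$ dimensions has imaginary part $1/(2\sqrt\Lambda)$, where
$\Lambda=[s-(\mu_1+\mu_2)^2][s-(\mu_1-\mu_2)^2]$. Inserting the vertices and
residues gives
\begin{equation}\label{impi}
{\rm Im}\,\Pi(s,\bm Q)=\frac{3\sqrt3}{2Y(s)^2}\int\frac{d^2k}{(2\pi)^2}\,
\frac{G(s,\mu_1^2,\mu_2^2)^2}{X'(\mu_1^2)X'(\mu_2^2)\sqrt\Lambda}\;.
\end{equation}
Here $\mu_1=\mu_{\bm k}$, $\mu_2=\mu_{\bm Q-\bm k}$, and the integral runs
over $\mu_1+\mu_2<\sqrt s$. Expanding the propagator about its pole, the
full width at half maximum at $q=0$ is, to order $\ell^{-2}$,
\begin{equation}\label{gam}
\Gamma(\bm Q)=\frac{Y(M^2)^2}{M\,Y'(M^2)}\,{\rm Im}\,\Pi(M^2,\bm Q)\;.
\end{equation}
At $q\ne0$ it is reduced by the factor $M/\omega$. The real part of $\Pi$
affects the width only at the next order.

It remains to find $G$. Let $z=\tau+ix$, and let $T$ be the holomorphic
component of the stress tensor. For arbitrary sources the action (\ref{act})
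implies
\begin{equation}\label{eom}
4\partial_z\partial_{\bar z}\phi=\beta(h_Ln_T-h_Tn_L)\;,\qquad
\partial_{\bar z}T\propto\bm n\cdot\partial_z\bm h
-\tfrac34\,\partial_z(\bm h\cdot\bm n)\;.
\end{equation}
The second equation follows from the operator product of $T$ with $\bm n$,
which has conformal weight $1/4$. By the usual dimensional argument
\cite{abz} there are no terms of higher order in the source: $\bm h$ has
dimension $3/2$, and no such term has both the dimension and the Lorentz
spin of the left--hand side. Now expand the expectation values of
eq.~(\ref{eom}) in localized variations of the sources about the uniform
field $h$, multiply by $e^{\kappa z}$, and integrate over the plane. The
chain has a gap, so all responses decay exponentially, and for small
$\kappa$ the left--hand sides integrate to zero. At every positive order in
the variations one is left with
\begin{equation}\label{int}
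\int d^2x\,e^{\kappa z}\langle h_Ln_T-h_Tn_L\rangle=0\;,\qquad
\int d^2x\,e^{\kappa z}\langle\bm n\rangle\cdot
\left(\partial_z+\tfrac34\kappa\right)\bm h=0\;.
\end{equation}
Larger $\kappa$ are reached by analytic continuation. A wave
$\exp(pz+\bar p\bar z)$, with $p$ and $\bar p$ independent, has
$s=4p\bar p$. The factor $e^{\kappa z}$ is therefore a leg with $s=0$ but
nonzero momentum.

In the first of eqs.~(\ref{int}) take the term bilinear in
$\delta h_L(p_0)$ and $\delta h_T(p_2)$. It reads
$hC+\chi_T(s_2)-\chi_L(s_0)=0$. Since $s_0-s_2$ is proportional to $\kappa$,
the two invariants are independent, and
\begin{equation}\label{w1}
G(s_0,0,s_2)=X(s_2)-Y(s_0)\;.
\end{equation}
In the second take the term bilinear in $\delta h_T(p_1)$ and
$\delta h_T(p_2)$, for which $\kappa=-p_1-p_2$ and $\bar p_2=-\bar p_1$:
\[
\tfrac34\kappa hC+(p_1+\tfrac34\kappa)\chi_T(s_2)
+(p_2+\tfrac34\kappa)\chi_T(s_1)=0\;.
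\]
Multiplication by $4\bar p_1$ turns $p_1$, $p_2$, $\kappa$ into $s_1$,
$-s_2$, $s_2-s_1$, and gives
\begin{equation}\label{w2}
G(0,s_1,s_2)=X(s_1)+X(s_2)
-\frac43\,\frac{s_2X(s_1)-s_1X(s_2)}{s_2-s_1}\;.
\end{equation}
Thus $G$ is known exactly on all three planes $s_j=0$.

These identities have three consequences. (i) A spin wave with $\bm k=0$ is
lightlike. For its emission by the longitudinal mode, eqs.~(\ref{shell}) and
(\ref{w1}) give $G=1/\gamma(\bm Q)-1/\gamma(\bm Q)=0$. This extends the
familiar zero for soft Goldstone bosons \cite{adler,paa} to a spin wave
whose energy is of order $\Delta$. A momentum--independent Ginzburg--Landau
vertex misses this zero. (ii) The combination
$G(0,s_1,s_2)+\frac13-Y(s_0)$ equals $G$ on all three planes. Extracting the
one--particle poles from the remainder, one can write
\begin{equation}\label{dec}
G(s_0,s_1,s_2)=G(0,s_1,s_2)+\tfrac13-Y(s_0)
+\frac{s_0s_1s_2\,U(s_0,s_1,s_2)}{(3-s_0)(1-s_1)(1-s_2)}\;,
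\end{equation}
with $U$ regular on these planes and at the poles. (iii) At $\bm Q=0$ and
$q=0$ the function $U$ enters eq.~(\ref{impi}) only at relative order
$\omega^6$, so the low--frequency continuum is fixed by two--point
functions. For $\omega\to0$ the imaginary part of the longitudinal
susceptibility tends to $\pi\nu(1)/(2K)$, as spin wave hydrodynamics
requires.

The function $G$ is also known whenever two legs are on the single--chain
mass shell. Each such leg contributes a factor
$2\langle0|n|B\rangle/(m_B^2-s_j)$, where $m_B$ is the mass of $B$, and what
remains is a two--particle form factor. Writing $\hat R(s)=R(\theta)$ for
$s=2+2\cosh\theta$,
\begin{align}
G&\simeq\frac{f_T^2\,\hat R(s_0)}{(1-s_1)(1-s_2)}
&&(s_1,s_2\to1)\;,\label{l1}\\
G&\simeq\frac{f_Lf_T}{(3-s_0)(1-s_2)}\,\frac{s_1\rho(s_1)}{1-s_1}
&&(s_0\to3,\ s_2\to1)\;.\label{l2}
\end{align}
The sign in eq.~(\ref{l2}) is fixed by agreement with eq.~(\ref{l1}) at the
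triple pole. These expressions test the two identities independently.
Eq.~(\ref{w1}) requires the residue (\ref{l2}) to vanish at $s_1=0$, and it
does. Eq.~(\ref{w2}) requires $\hat R(0)=4/(3f_T)=1.647$, and eq.~(\ref{R})
gives $\frac43e^{0.2115}=1.647$.

Consider first $|\bm Q|\gg1/\ell$, which for large $\ell$ is almost the
whole Brillouin zone. Then $\gamma(\bm Q)\to0$ and $M^2\to3$. Two spin waves
of mass one are too heavy to be produced, so either $\bm k$ or $\bm Q-\bm k$
must be of order $1/\ell$. The two regions contribute equally. In the first,
$\mu_2\to1$ and $\mu_1<\sqrt3-1$. This is precisely the situation of
eq.~(\ref{l2}). Its poles cancel against $Y'\simeq f_L/(3-s_0)^2$ and
$X'\simeq f_T/(1-s_2)^2$ in eqs.~(\ref{impi}) and (\ref{gam}). With
$s=\mu_1^2$ the measure becomes $\nu(1/X)\,X'ds/X^2$, and in the variable of
eq.~(\ref{rho}) one has $|ds|/\sqrt\Lambda=du$. Using
$3f_Lf_T=4\lambda^8/81=0.9655$ and restoring $\Delta$, the width is
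\begin{equation}\label{ginf}
\Gamma_\infty=\frac{4\lambda^8}{81}\,\Delta\int_0^{u_0}du\;
\nu\!\left(\frac1{X(s)}\right)A(s)\;,\qquad
A(s)=\left[\frac{s\,\rho(s)}{(1-s)X(s)}\right]^2,
\end{equation}
where $s=4-2\sqrt3\cosh u$ and $u_0=\frac12\ln3$. Eq.~(\ref{ginf}) is the
exact term of order $\ell^{-2}$, for any shape of the interchain exchange.
It involves no single--mode approximation and no truncation of the vertex.

At the zone center, $\bm Q=0$, the mass solves $Y(M^2)=1$, and
eq.~(\ref{bnd}) gives $2.42<M^2<2.47$. This can be sharpened by treating
pairs of triplet particles exactly. They contribute
$(\lambda^4/\sqrt3\pi)\int_0^\infty d\theta\,|R(\theta)|^2/(2+2\cosh\theta-s)$
to $Y_c$ and account for $95\%$ of its first moment. One then finds
$M^2=2.455$ and $Y'(M^2)=1.39$. Both emitted spin waves have the same squared
mass, which I write as $s=M^2(1-w^2)/4$. Eq.~(\ref{gam}) becomes
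\begin{equation}\label{g0}
\Gamma_0=\frac{3\sqrt3\,\Delta}{4MY'(M^2)}\int_0^1dw\;
\nu\!\left(\frac1{X(s)}\right)D(s)\;,\qquad
D(s)=\frac{G(M^2,s,s)^2}{X(s)^2X'(s)}\;,
\end{equation}
where the prefactor is $0.597\Delta$. From eqs.~(\ref{w2}) and (\ref{dec}),
\begin{equation}\label{G0}
G(M^2,s,s)=\frac23[X(s)-1]+\frac43sX'(s)
+\frac{M^2}{3-M^2}\,\frac{s^2}{(1-s)^2}\,U(M^2,s,s)\;.
\end{equation}

Eqs.~(\ref{g0}) and (\ref{G0}) are still exact to order $\ell^{-2}$, but to
evaluate them I have to approximate $U$. Eqs.~(\ref{l1}) and (\ref{l2}) give
this function on three lines through the nearby point $(3,1,1)$:
\begin{align}
U(s_0,1,1)&=f_T^2\,(3-s_0)\,[\hat R(s_0)-\hat R(0)]/s_0\;,\nonumber\\
U(3,s,1)&=U(3,1,s)=f_Lf_T\,\rho(s)/3\;.
\end{align}
It varies slowly. Starting from $0.340$ at that point, it reaches $0.350$ at
$s_0=M^2$ and $0.370$ at $s_0=0$ on the first line, and $0.286$ at $s=0$ on
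the other two. I use the product interpolation
\begin{equation}\label{interp}
U(M^2,s,s)\approx U(M^2,1,1)\,[\rho(s)/\rho(1)]^2\;,
\end{equation}
whose error is of second order in the distance from $(3,1,1)$. The term
containing $U$ then makes up less than $40\%$ of the amplitude (\ref{G0}).
Ignoring the variation of $U$ altogether would raise $\Gamma_0$ by $11\%$,
so I expect eq.~(\ref{interp}) to give $\Gamma_0$ within a few percent. This
is an estimate and not a bound.

\begin{table}
\caption{Integrands of eqs.~(\ref{ginf}) and (\ref{g0}). The last row is the
nearest--neighbor density of states at the values of $1/X$ in the third row.
Simpson's rule and the trapezoidal rule on these points agree to better than
$1\%$ for all widths quoted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$u/u_0$ or $w$ & 0 & 1/4 & 1/2 & 3/4 & 1\\ \hline
$1/X$ in eq.~(\ref{ginf}) & 0.514 & 0.547 & 0.642 & 0.796 & 1\\
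$A$ & 2.96 & 2.55 & 1.53 & 0.47 & 0\\
$1/X$ in eq.~(\ref{g0}) & 0.435 & 0.474 & 0.589 & 0.768 & 1\\
$D$ & 2.65 & 2.21 & 1.20 & 0.32 & 0\\
$\nu$ & 0.463 & 0.447 & 0.408 & 0.362 & 0.318
\end{tabular}
\end{ruledtabular}
\end{table}

The remaining integrals are smooth and can be done by hand from
Table~\ref{tab}. For a Gaussian exchange, $\gamma=\exp(-\ell^2k^2/4)$, one
has $\nu=1/(\pi\ell^2\gamma)$, and
\begin{equation}\label{gauss}
\Gamma_\infty=0.44\,\Delta/\ell^2\;,\qquad
\Gamma_0\approx0.48\,\Delta/\ell^2\;.
\end{equation}
For nearest--neighbor exchange $\nu=(2/\pi^2){\bf K}(\sqrt{1-\gamma^2})$,
with ${\bf K}$ the complete elliptic integral. Applying eq.~(\ref{g0}) to
this case gives
\begin{equation}\label{nn}
M\approx1.57\,\Delta\;,\qquad\Gamma_0\approx0.33\,\Delta\;.
\end{equation}
This is about thirty times the width estimated in ref.~\cite{schulz}. The
ratio $\Gamma_0/M\approx0.21$ does not depend on $J_\perp/J$, so weakening
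the interchain coupling does not sharpen the mode relative to its energy.
The momentum dependence of the vertex matters: if the cubic vertex of $F_1$
were frozen at its zero--momentum value, $D$ would be replaced by $4X^2/X'$
and the width would be three times larger.

In $\rm KCuF_3$ the gap $\Delta$ is measured directly, as the spin wave
energy at $\bm k=(\pi,0)$ where $\gamma=0$. It equals $11$~meV
\cite{lake05}. With this single input eq.~(\ref{nn}) gives $M=17.2$~meV,
close to the value of ref.~\cite{etd}, and $\Gamma_0=3.6$~meV. The
resolution--corrected experimental values are $14.9\pm0.1$~meV and
$4.95\pm0.4$~meV \cite{lake05}. Decay into two spin waves at leading order
thus accounts for about three quarters of the observed width. The shortfall
is comparable to the $30\%$ renormalization of the mean--field coupling
found numerically for the N\'eel temperature \cite{yasuda}.

In $\rm BaCu_2Si_2O_7$ the interchain couplings are far from tetragonal, and
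it has been suggested that this shortens the lifetime by enlarging the phase
space for decay \cite{lake05}. Anisotropy does increase $\nu(1)$. However,
because of the zero found above, eq.~(\ref{g0}) samples $\nu$ mainly near
$\gamma=0.5$. Even for a single plane of chains, where
$\nu=1/(\pi\sqrt{1-\gamma^2})$ diverges at $\gamma=1$, it gives only
$\Gamma_0\approx0.28\Delta$. What grows with the anisotropy is the
low--frequency continuum, which is proportional to $\nu(1)$. This suggests
that in this compound the mode is partly hidden by a stronger background. A
test would require evaluating eq.~(\ref{impi}) with the measured couplings
and spin anisotropies.

The results rest on two limits. The continuum description needs
$\Delta\ll J$, and the omitted umklapp term gives relative corrections of
order $1/\ln(J/\Delta)$, which need not be small in $\rm KCuF_3$. The loop
expansion needs many neighbors, so eq.~(\ref{nn}) is an extrapolation, as is
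the RPA itself on that lattice. In the continuum limit the identities
(\ref{w1}) and (\ref{w2}) are exact, and eqs.~(\ref{ginf}) and (\ref{g0})
are exact at order $\ell^{-2}$. Only the numerical values at the zone center
depend on the interpolation (\ref{interp}). Since the model (\ref{ham}) with
a Gaussian exchange is unfrustrated, eq.~(\ref{gauss}) could be tested by
quantum Monte Carlo simulation.

\begin{thebibliography}{99}
\bibitem{schulz} H. J. Schulz, Phys. Rev. Lett. {\bf 77}, 2790 (1996).
\bibitem{aw} I. Affleck and G. F. Wellman, Phys. Rev. B {\bf 46}, 8934
(1992).
\bibitem{etd} F. H. L. Essler, A. M. Tsvelik, and G. Delfino, Phys. Rev. B
{\bf 56}, 11001 (1997).
\bibitem{lake00} B. Lake, D. A. Tennant, and S. E. Nagler, Phys. Rev. Lett.
{\bf 85}, 832 (2000).
\bibitem{lake05} B. Lake, D. A. Tennant, and S. E. Nagler, Phys. Rev. B
{\bf 71}, 134412 (2005).
\bibitem{zheludev} A. Zheludev {\it et al.}, Phys. Rev. Lett. {\bf 89},
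197205 (2002); Phys. Rev. B {\bf 67}, 134406 (2003).
\bibitem{ik} V. Yu. Irkhin and A. A. Katanin, Phys. Rev. B {\bf 61}, 6757
(2000).
\bibitem{bocquet} M. Bocquet, Phys. Rev. B {\bf 65}, 184415 (2002).
\bibitem{zhou} C. Zhou, Z. Yan, H.-Q. Wu, K. Sun, O. A. Starykh, and
Z. Y. Meng, Phys. Rev. Lett. {\bf 126}, 227201 (2021).
\bibitem{alz95} Al. B. Zamolodchikov, Int. J. Mod. Phys. A {\bf 10}, 1125
(1995).
\bibitem{km} A. Koubek and G. Mussardo, Phys. Lett. B {\bf 311}, 193 (1993).
\bibitem{luk} S. Lukyanov, Mod. Phys. Lett. A {\bf 12}, 2543 (1997). For the
use of form factors to compute decay rates in a single one--dimensional
system, see G. Delfino, P. Grinza, and G. Mussardo, Nucl. Phys. B {\bf 737},
291 (2006).
\bibitem{alz91} Al. B. Zamolodchikov, Nucl. Phys. B {\bf 348}, 619 (1991).
\bibitem{cardy} J. L. Cardy, Phys. Rev. Lett. {\bf 60}, 2709 (1988).
\bibitem{vlp} R. Brout, Phys. Rev. {\bf 118}, 1009 (1960); V. G. Vaks,
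A. I. Larkin, and S. A. Pikin, Sov. Phys. JETP {\bf 26}, 188 (1968).
\bibitem{abz} A. B. Zamolodchikov, Adv. Stud. Pure Math. {\bf 19}, 641
(1989). The same conservation law gives the two--point sum rule of
G. Delfino, P. Simonetti, and J. L. Cardy, Phys. Lett. B {\bf 387}, 327
(1996).
\bibitem{adler} S. L. Adler, Phys. Rev. {\bf 137}, B1022 (1965).
\bibitem{paa} D. Podolsky, A. Auerbach, and D. P. Arovas, Phys. Rev. B
{\bf 84}, 174522 (2011).
\bibitem{yasuda} C. Yasuda {\it et al.}, Phys. Rev. Lett. {\bf 94}, 217201
(2005).
\end{thebibliography}

\end{document}
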